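# Sympatric speciation at evolutionary branching points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a criterion for sympatric speciation in a stochastic individual-based model with sexual reproduction. An ecological trait is coded by any number $L\ge2$ of freely recombining loci of small effect, and a further locus controls homogamy. The population starts genetically uniform and mating at random. It evolves by rare, small mutations near an attracting evolutionary singularity. Outside borderline cases, it splits into two completely isolated species if and only if the singularity is a branching point and the cost of homogamy is below an explicit threshold. We also determine the trajectory of homogamy and the time to speciation.

## 1. Introduction

### 1.1 Previous results

On the basis of simulations, Dieckmann and Doebeli [10] proposed that a sexual population at an evolutionary branching point evolves assortative mating and splits into two species. The obstacle is recombination, which keeps recreating intermediate types. Critics asked whether the mechanism survives rare mutations, lack of initial variation and costs of choosiness [17].

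The closest rigorous results for individual-based models are the following.

- Champagnat and Méléard [5] proved the branching criterion for asexual populations.
- Collet, Méléard and Metz [6] treated one Mendelian locus under random mating, stopping the process before it reaches a singularity.
- Coron, Costa, Leman and Smadi [8] proved reproductive isolation between two patches, for one locus and a preference fixed in advance.
- Coron, Costa, Laroche, Leman and Smadi [7] determined when one homogamy mutation invades a haploid population with one trait locus. In their model, its success destroys the trait polymorphism, so no speciation results.

For deterministic models, there are detailed invasion analyses with one trait locus [12, 13, 14]. With many loci there are quasi-linkage-equilibrium approximations [9] and numerical studies [16]. These works identify the mechanism: disruptive selection favours homogamy indirectly.

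We prove the whole passage from one uniform population to two species, for any number of loci. To my knowledge, this is the first such theorem for a stochastic population with evolving mate choice.

### 1.2 The model

**Ecology.** Fix a birth rate $b>0$, a smooth death rate $d\ge0$ with $d(0)<b$, and a smooth competition kernel $a>0$, not necessarily symmetric. The monomorphic density and the clonal invasion fitness are
$$\bar n(\xi)=\frac{b-d(\xi)}{a(\xi,\xi)},\qquad s(\xi',\xi)=b-d(\xi')-a(\xi',\xi)\bar n(\xi).$$
We assume that $0$ is an attracting singularity:
$$\partial_1s(0,0)=0,\qquad \beta:=-(\partial_1^2+\partial_1\partial_2)s(0,0)>0 .$$
Put $\alpha=\partial_1^2s(0,0)$ and $N_*=\bar n(0)$. The singularity is a *branching point* if $\alpha>0$.

**Genetics.** Individuals are haploid, with genotype
$$(x,\rho)\in\{0,1\}^L\times\{0,\varepsilon,2\varepsilon,\dots,1\},\qquad L\ge2,\quad \varepsilon=1/M .$$
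The *class* of an individual is $z=\sum_ix_i$. Its trait is $\xi_z=\sigma(z-\theta)$, where $\sigma>0$ and $\theta\in[0,L]$. Classes $0$ and $L$ are *pure*, and the others are *hybrid*. We always write $\eta=1-\rho$.

**Dynamics.**

- An individual dies at rate $d(\xi_z)+K^{-1}\sum_ja(\xi_z,\xi_{z_j})+\sigma^2\kappa\rho$, where the sum runs over the population. The constant $\kappa\ge0$ is the cost of homogamy.
- It gives birth at rate $b$. With probability $\rho$ its partner is uniform in its own class. Otherwise the partner is uniform in the population. In both cases it may draw itself.
- The offspring takes each of the $L+1$ loci from either parent, independently and with probability $1/2$.
- With probability $u_K$, one uniformly chosen locus of the offspring mutates. A trait allele flips. The allele $\rho$ moves by $\pm\varepsilon$ with equal probabilities, and moves leaving $[0,1]$ are ignored.

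We use the rare-mutation regime of [4]:
$$Ku_K\log K\to0,\qquad K^{-1}\log u_K\to0. \tag{1}$$
Initially all individuals have the same genotype $(x^0,0)$, with $x^0$ arbitrary. Their number divided by $K$ converges to the corresponding value of $\bar n$.

The population is *speciated* if the genotypes present are exactly $(0\cdots0,1)$ and $(1\cdots1,1)$. These two groups differ at every trait locus and never interbreed.

### 1.3 The theorem

For $\alpha>0$ define
$$\Lambda_\rho=\frac{\eta+2\rho}{\eta+2\rho/L},\qquad p_\rho=\frac{\alpha\Lambda_\rho/2+\beta\theta}{\alpha\Lambda_\rho+\beta L},\qquad \gamma(\rho)=\frac{\alpha(L-1)\,p_\rho(1-p_\rho)}{2(\eta+\rho/L)(3\eta+2\rho/L)} .$$
As $\rho$ grows, $\Lambda_\rho$ increases and $p_\rho\in(0,1)$ moves towards $1/2$. Hence $\gamma$ is increasing, with minimum
$$\kappa_c=\gamma(0)=\frac{\alpha(L-1)}{6}\,p_0(1-p_0).$$

In the theorem, time is measured in units of $M^2/(Ku_K)$. Let $\tau$ be the first time the population is speciated, and let $\bar\rho(t)$ be the population mean of $\rho$. An event holds *with high probability* if $\lim_{M\to\infty}\liminf_{K\to\infty}$ of its probability is $1$.

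**Theorem.** *Assume $\alpha\ne0$ and $\theta\pm\alpha/(2\beta)\notin\mathbb Z$. There is $\sigma_0>0$ such that the following holds for each fixed $\sigma\in(0,\sigma_0)$.*

**(a) Speciation.** *Suppose $\alpha>0$ and $\kappa<\kappa_c$. There is a smooth positive function on $[0,1]$,*
$$\Gamma_\sigma(\rho)=\frac{\sigma^2N_*}{2(L+1)}\big(\gamma(\rho)-\kappa\big)+O(\sigma^3),$$
*with the following property. Put $t_\sigma=\int_0^1d\rho/\Gamma_\sigma(\rho)$. Let $\varrho$ solve $\dot\varrho=\Gamma_\sigma(\varrho)$, $\varrho(0)=0$, until time $t_\sigma$, and equal $1$ afterwards. For all $\delta>0$ and $t>t_\sigma$, with high probability*
$$|\tau-t_\sigma|<\delta,\qquad \sup_{t'\le t}|\bar\rho(t')-\varrho(t')|<\delta,$$
*and the population is speciated at time $t$. The two species sizes, divided by $K$, are then within $\delta$ of constants $N_*(1-p_1)+O(\sigma)$ and $N_*p_1+O(\sigma)$.*

**(b) No speciation.** *Suppose $\alpha<0$, or $\alpha>0$ and $\kappa>\kappa_c$. For every $t$, with high probability $\tau>t$ and every individual alive before time $t$ has $\rho\le1/M$.*

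**Example.** The Gaussian ecology of [10] has $d=0$ and
$$a(\xi',\xi)=b\exp\Big(\frac{\xi'^2}{2\sigma_K^2}-\frac{(\xi'-\xi)^2}{2\sigma_C^2}\Big).$$
Here $\beta=b\sigma_K^{-2}$ and $\alpha=b(\sigma_C^{-2}-\sigma_K^{-2})$. Without cost, the condition for speciation is therefore $\sigma_C<\sigma_K$.

**Speciation is abrupt when $L$ is large.** Take $\kappa=0$, $\theta=L/2$ and $\sigma\to0$. Then
$$\sigma^2t_\sigma\to\frac{16(L+1)}{N_*\alpha(L-1)}\Big(1+\frac5{6L}+\frac2{3L^2}\Big).$$
By (5) below, the trait variance is a fraction $1/(L\eta+\rho)$ of its final value. It exceeds any fixed fraction of that value only during a final proportion $O(L^{-3})$ of the waiting time.

**Scope.** Like the criterion of [5], the theorem is local: $\sigma$ is small, and $\sigma_0$ depends on the other parameters, including $L$. The trait loci have equal effects. The mating rule is classical partial homogamy, which gives all classes equal mating success when $\rho$ is uniform. The rules in [7, 10] also penalize rare phenotypes, and they are not covered.

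Section 2 reduces the problem to deterministic statements. Sections 3 and 4 construct the resident equilibria and prove their stability in the full genotype space. Section 5 builds variation from the uniform ancestor. Section 6 proves that every increase of $\rho$ fixes, up to complete isolation. Section 7 concludes.

## 2. Probabilistic reduction

We follow the three-phase scheme of [4], also used in [7]. Time is now unscaled. A matrix is *Hurwitz* if all its eigenvalues have negative real part.

First switch off mutation. The vector $Z$ of genotype counts divided by $K$ is a density-dependent chain with locally Lipschitz rates. Call its drift $X$. On bounded time intervals, and uniformly for bounded initial states,
$$\mathbb P\big(Z\text{ deviates by more than }\delta\text{ from the solution of }\dot n=X(n)\big)\le Ce^{-cK}. \tag{2}$$
This follows from the Poisson representation [11, Ch. 11], Poisson tail bounds and Gronwall's lemma.

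A set of genotypes is *closed* if it contains all offspring of its members. A *resident state* is an equilibrium $e$ whose support $S$ is closed and whose Jacobian within $S$ is Hurwitz.

For closed $S'\supset S$, call individuals in $S'\setminus S$ *outsiders*. We say that $e$ *resists* $S'$ if there are weights $\psi$, positive on $S'\setminus S$ and zero on $S$, such that
$$\langle X(n),\psi\rangle\le-c\langle n,\psi\rangle$$
for some $c>0$ and all $n\ge0$ near $e$ supported in $S'$.

**Lemma 1.** *Let $e$ be a resident state, let $Z$ be supported in $S'$, and let $\delta>0$.*

1. *For small $\delta'>0$, a process starting within $\delta'$ of $e$ stays within $\delta$ of $e$ until time $e^{cK}$ or until the outsider density reaches $\delta'$, with probability tending to one.*
2. *If $e$ resists $S'$, it is asymptotically stable in $S'$. As $K\to\infty$ and $Z(0)\to e$, with probability tending to one the outsiders vanish by time $C\log K$, while $Z$ stays within $\delta$ of $e$.*

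*Proof.* Let $\mathcal Q$ be a quadratic Lyapunov function at $e$ in the coordinates of $S$. Choose $r$ small and then $\delta'$ small. The drift of $\mathcal Q$ is then uniformly negative on $\{r\le\mathcal Q\le2r\}$ while the outsider density is at most $\delta'$.

For small $c_1>0$, the generator applied to $e^{c_1K\mathcal Q}$ is nonpositive on this shell. It is at most $CKe^{c_1Kr}$ on $\{\mathcal Q\le r\}$. By Dynkin's formula, $\mathcal Q$ reaches $2r$ by time $t$ with probability at most $(1+CKt)e^{-c_1Kr}$. This proves 1.

For 2, $e^{ct}\langle Z,\psi\rangle$ is a supermartingale while $Z$ is near $e$. The maximal inequality keeps the outsider density below $\delta'$. The probability that outsiders remain at time $t$, without an earlier exit, is at most $CKe^{-ct}$. The same two Lyapunov functions give deterministic stability. ∎

Suppose now that $S$ is a product set and that $S'$ adds one allele at one locus. This will be either a trait allele when $\rho=0$, or a new value of $\rho$. Attribute each birth of a carrier to the parent that transmitted the new allele. The carriers' per capita rates are continuous at $e$.

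Freezing these rates gives an irreducible multitype branching process. Call the Perron eigenvalue $\lambda$ of its mean generator the *invasion exponent*. Survival has positive probability exactly when $\lambda>0$ [1, Ch. V].

We say that the invasion *leads to* a resident state $e'$ if:

- $e'$ resists $S'$; and
- for some neighbourhood of $e$, every solution in $S'$ that contains carriers and lies in this neighbourhood for all $t\le0$ converges to $e'$ as $t\to+\infty$.

**Lemma 2.** *Start with one carrier and $Z(0)\to e$. With probability tending to the extinction probability of the branching process, the carriers vanish in a tight time, leaving $Z=e+o(1)$.*

*Suppose $\lambda>0$ and the invasion leads to $e'$. Then, with probability tending to the survival probability, within time $O(\log K)$ the process has the support of $e'$ and equals $e'+o(1)$.*

*Proof.* Until their number reaches $0$ or a fixed level, the carriers converge in law to the branching process. This gives the first assertion.

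Let $\lambda>0$, and let $Y$ be the number of carriers weighted by the right Perron vector. Near $e$, the process $Y$ has drift at least $\lambda Y/2$, bounded jumps and total jump rate at most $CY$. So the generator applied to $1/Y$ is at most $-\lambda/(4Y)$ when $Y$ exceeds a constant $m_0$.

Start from $Y\ge m$ and apply optional stopping to $e^{\lambda t/4}/Y$, together with Lemma 1. With probability at least $1-m_0/m-o(1)$, the carriers reach density $\delta'$ at a time $\tau'\le C\log K$, before $Z$ leaves the $\delta$-ball around $e$. Comparison with a Yule process shows that $\tau'\to\infty$.

Let $\mathcal U_t$ be the compact set of states with carrier density $\delta'$ that have a backward orbit of length $t$ in the closed $\delta$-ball. Apply (2) from each integer time up to $C\log K$. For each fixed $t$, this gives $\operatorname{dist}(Z(\tau'),\mathcal U_t)\to0$.

For small $\delta$, the set $\bigcap_t\mathcal U_t$ lies in the relatively open basin of $e'$. Hence so does some $\mathcal U_t$, and it is attracted uniformly. By (2), $Z$ enters any given neighbourhood of $e'$ in bounded further time. Apply Lemma 1 at $e'$ and let $m\to\infty$. ∎

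**The limiting chain.** Fix $M$, and restore mutation by marking each birth with probability $u_K$. By (1) and Lemma 1, the population stays near a resident state $e$ until the next mutation. In time units $1/(Ku_K)$, this mutation arrives at asymptotic rate $b|e|$, where $|e|$ is the total density.

A mutant within $S$ has no effect. Neither does a mutant in a set that $e$ resists. Other mutants are handled by Lemma 2. By (1), with probability tending to one no further mutation occurs during the $O(\log K)$ time this takes.

By the Markov property and induction on the number of mutations, the successive resident states and their holding times converge to those of a Markov chain. Its jump rates are mutation rates multiplied by survival probabilities. If an invasion succeeds whose outcome we have not identified, we kill the chain. Convergence holds up to that time.

## 3. Homogamy without selection

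Let $Q(\mu,\mu')$ be the offspring law on $\{0,1\}^L$ of independent parents with laws $\mu$ and $\mu'$. Let $U_z$ be the uniform law on class $z$, and write $\mu(z)$ for the mass of that class. A measure is *exchangeable* if it is invariant under permutations of the trait loci. Let $\Pi$ denote averaging over these permutations.

For an exchangeable probability $\mu$, define operators on functions by
$$H\phi(x)=Q(\delta_x,U_z)(\phi),\qquad T\phi(x)=Q(\delta_x,\mu)(\phi),\qquad P=\rho H+\eta T,$$
where $z$ is the class of $x$. They commute with permutations, so they also act on functions of $z$.

Homogamous matings have offspring law
$$Q_h(\mu)=\sum_z\mu(z)\,Q\big(\mu(\cdot|z),\mu(\cdot|z)\big).$$
At an exchangeable $\mu$ with full support, differentiation shows that $Q_h$ has the same value and derivative as the linear map
$$\widetilde Q_h(\mu)=\mu(2H-\Pi H). \tag{3}$$
The values agree at every exchangeable $\mu$. The derivative of the mating map $\rho\widetilde Q_h(\mu)+\eta Q(\mu,\mu)$ is therefore dual to
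$$J=2P-\rho\Pi H .$$

For a set $E$ of loci write $x_E=\prod_{i\in E}x_i$. Let $\mathcal P_k$ be the span of the $x_E$ with $|E|\le k$. Decomposing such stability problems by symmetry goes back to Barton and Shpak [2].

**Lemma 3.** *For all $\rho\in[0,1]$, the spectral radius of $J$ on $\mathcal P_L/\mathcal P_1$ is less than $1$. The spectral radius of $P$ on $\ker\Pi$ is at most $1/2$.*

*Proof.* For $|E|=k$,
$$Hx_E=2^{-k}\sum_{G\subset E}x_{E\setminus G}\binom L{|G|}^{-1}\sum_{|G'|=|G|}x_{G'} .$$
Thus $H$, $T$ and $\Pi$ preserve each $\mathcal P_k$. On $\mathcal P_k/\mathcal P_{k-1}$ we have $T=2^{-k}$ and
$$H=2^{-k}\sum_{m=0}^k\binom km\vartheta_mW_m,\qquad \vartheta_m=\binom{L-k+m}m\Big/\binom Lm\le1 .$$
Here $W_m$ is the symmetric Markov matrix on $k$-sets that deletes $m$ uniform elements and then completes the remainder uniformly to a $k$-set. Note that $\vartheta_1<1$ if $k\ge2$.

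On constant coefficient vectors, $2H-\Pi H=H$ acts by the number $2^{-k}\sum_m\binom km\vartheta_m$. It is less than $1$ for $k\ge2$.

On mean-zero vectors, $\Pi=0$, and we use path coupling. Take two $k$-sets differing by one swap, and couple their deletions by that transposition. With probability $m/k$ the remainders coincide, and we complete them identically. Otherwise we use transposed completions, which differ by at most one swap.

So $W_m$ contracts the Lipschitz seminorm for the swap distance by the factor $1-m/k$. The spectral radius of $H$ on mean-zero vectors is thus at most
$$2^{-k}\sum_m\binom km\vartheta_m\Big(1-\frac mk\Big)\le\frac12,$$
with strict inequality for $k\ge2$. Both assertions follow. ∎

Mating preserves allele frequencies. For $p\in(0,1)$, Brouwer's theorem gives an exchangeable probability $\mu_{\rho,p}$, with all allele frequencies equal to $p$, that is fixed by the mating map. The equations for its moments are triangular, with diagonal coefficients less than $1$ by the proof above. So it is unique and smooth in $(\rho,p)$.

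For $\rho<1$ its support is closed under recombination and contains every allele, hence is full. For $\rho=1$ it puts masses $1-p$ and $p$ on the pure classes $0$ and $L$.

Put $\zeta=z-Lp$, $\chi=1-2p$ and $h(z)=z(L-z)$. A parent in class $z$ and a uniform parent in class $z'$ differ, on average, at
$$\mathfrak d=2Lp(1-p)+\chi(\zeta+\zeta')-2\zeta\zeta'/L \tag{4}$$
loci. The offspring's $\zeta$ is symmetric about $(\zeta+\zeta')/2$, with variance $\mathfrak d/4$. In particular
$$Hz=z,\qquad Hh=\Big(1-\frac1{2L}\Big)h .$$
Hence the chain $H$ on classes is absorbed in $\{0,L\}$.

By (4), the moments $v=\mu_{\rho,p}(\zeta^2)$ and $v_3=\mu_{\rho,p}(\zeta^3)$ satisfy
$$v=\tfrac{1+\rho}2v+\tfrac12Lp(1-p)-\tfrac{\rho}{2L}v,\qquad v_3=\tfrac{1+3\rho}4v_3+\tfrac34\chi(1+\rho)v-\tfrac{3\rho}{2L}v_3 .$$
Therefore
$$v=\frac{Lp(1-p)}{\eta+\rho/L},\qquad v_3=\chi\Lambda_\rho v. \tag{5}$$
The first formula is the haploid form of Wright's [18].

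The next inequality will keep the allele frequencies at different loci equal.

**Lemma 4.** *Take $\mu=\mu_{\rho,p}$ and $\Delta=x_1-x_2$. If a signed measure $\nu$ satisfies $\nu J=\nu$ and $\nu(\Delta)=1$, then*
$$\nu\big(\Delta(\zeta^2-v-\chi\Lambda_\rho\zeta)\big)<0 .$$

*Proof.* For parents $x,x'$, put $D_i=(x_i-x_i')^2$ and $D=\sum_iD_i$. The offspring is $(x+x')/2$ plus independent symmetric noises $\pm(x_i-x_i')/2$. Hence
$$2\,\mathbb E[(\Delta\zeta)_{\rm off}]=\tfrac12(\Delta+\Delta')(\zeta+\zeta')+\tfrac12(D_1-D_2),$$
$$2\,\mathbb E[(\Delta\zeta^2)_{\rm off}]=\tfrac14(\Delta+\Delta')\big((\zeta+\zeta')^2+D\big)+\tfrac12(\zeta+\zeta')(D_1-D_2).$$
Put $\ell=1/(L-1)\in(0,1]$. Averaging over $x'\sim U_{z'}$ gives
$$\mathbb E\Delta'=0,\quad\mathbb ED=\mathfrak d,\quad\mathbb E(D_1-D_2)=\Delta\Big(\chi-\frac{2\zeta'}L\Big),\quad\mathbb E(\Delta'D)=-\frac{2\ell\,h(z')}L\Delta,$$
where $h(z')=L^2p(1-p)+L\chi\zeta'-\zeta'^2$.

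On the antisymmetric functions $\Delta\zeta$ and $\Delta\zeta^2$ we have $J=2P$. So we take $\zeta'=\zeta$ with weight $\rho$, and average $\zeta'$ over $\mu$ with weight $\eta$. Write $\nu_k=\nu(\Delta\zeta^k)$. Using (5), the identity $\nu J=\nu$ gives
$$\nu_1=\frac{\chi}{\eta+2\rho/L},$$
$$\Big[3\eta+\frac{2\rho(5-\ell)}L\Big]\nu_2=\Big[3\eta\Big(1-\frac2L\Big)+\frac{2\rho(1-\ell)}L\Big]v+\big[3\eta+2\rho(3-\ell)\big]\chi\nu_1 .$$
Divide by the bracket on the left. The coefficient of $v$ is then less than $1$. The coefficient of $\chi\nu_1\ge0$ is at most $(3\eta+6\rho)/(3\eta+6\rho/L)=\Lambda_\rho$. Thus $\nu_2<v+\chi\Lambda_\rho\nu_1$. ∎

## 4. Resident equilibria

Suppose all individuals carry the same $\rho$. Let $n_z$ be the class densities, $N$ the total density and $\mu$ the genotype distribution. With $f_z=b-d(\xi_z)-\sum_{z'}a(\xi_z,\xi_{z'})n_{z'}$, the mean-field system is
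$$\dot\mu=b\big(\rho Q_h(\mu)+\eta Q(\mu,\mu)-\mu\big)+(f-\mu(f))\mu,\qquad\dot N=N\big(\mu(f)-\sigma^2\kappa\rho\big). \tag{6}$$
Write $p_i=\mu(x_i)$, $\bar z=\sum_ip_i$ and $\zeta=z-\bar z$. Replace $N$ by
$$\omega=(N-N_*)/\sigma-\bar n'(0)(\bar z-\theta).$$

Evaluate all derivatives at $0$. The singularity condition is $d'+N_*\partial_1a=0$. It implies
$$\bar n'=-N_*\partial_2a/a,\qquad \alpha+\beta=N_*\partial_1\partial_2a+\bar n'\partial_1a .$$
Taylor expansion now gives $f-\mu(f)=\sigma^2F$, with
$$F=\frac\alpha2\big(\zeta^2-\mu(\zeta^2)\big)-\big(\beta(\bar z-\theta)+\omega\,\partial_1a\big)\zeta+O(\sigma),$$
$$\dot p_i=\sigma^2\mu(x_iF),\qquad\dot\omega=-N_*a(0,0)\,\omega+O(\sigma). \tag{7}$$
All terms are smooth, including at $\sigma=0$. The $p_i$ are slow variables. The fast variables are $\omega$ and the moments $\mu(x_E)$ with $|E|\ge2$.

We use a standard singular-perturbation fact.

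**Lemma 5.** *Consider a smooth system $\dot p=\sigma^2X_1(p,w,\sigma)$, $\dot w=X_2(p,w,\sigma)$. Suppose $(X_1,X_2)$ has a zero at $\sigma=0$ where both*
$$A_2=\partial_wX_2\qquad\text{and}\qquad A_1=\partial_pX_1-\partial_wX_1\,A_2^{-1}\,\partial_pX_2$$
*are Hurwitz. Then this zero continues smoothly and locally uniquely in $\sigma$. For small $\sigma>0$ it has Hurwitz Jacobian and attracts a ball of radius independent of $\sigma$. These statements are uniform over compact smooth families.*

*Proof.* The continuation comes from the implicit function theorem. Centre $p$ at the equilibrium, and centre $w$ at the solution of $X_2(p,\cdot,\sigma)=0$. In these coordinates
$$\dot p=\sigma^2\big(A_1p+O(\sigma|p|+|p|^2+|w|)\big),\qquad\dot w=A_2w+O\big((\sigma+|p|+|w|)|w|+\sigma^2|p|\big).$$
Add quadratic Lyapunov forms for $A_1$ and $A_2$. On a fixed small ball, the derivative of the sum is at most $-\sigma^2|p|^2-|w|^2+C\sigma^2|p||w|$. This is negative definite for small $\sigma$. ∎

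**Proposition 6.** *Let $\alpha>0$ and let $\sigma$ be small. There are exchangeable resident states $n^\rho$, $\rho\in[0,1]$, smooth in $(\rho,\sigma)$, with total density $N_*+O(\sigma)$ and distribution $\mu^\rho=\mu_{\rho,p_\rho}+O(\sigma)$. The support is full for $\rho<1$ and consists of the pure classes for $\rho=1$. For every $\rho\in[0,1]$, the system restricted to exchangeable states has Hurwitz Jacobian at $n^\rho$.*

*The net growth rates $\tilde f^\rho=f(n^\rho)-\sigma^2\kappa\rho$ satisfy*
$$\tilde f^\rho=\tfrac12\sigma^2\alpha(\zeta^2-v-\chi\Lambda_\rho\zeta)+O(\sigma^3),\qquad\tilde f^1=-\tfrac12\sigma^2\alpha h+O(\sigma^3),\qquad\tilde f^1_0=\tilde f^1_L=0. \tag{8}$$

*Proof.* Replace $Q_h$ by $\widetilde Q_h$ in (6). The resulting system is smooth for all $\rho$, and we apply Lemma 5 to it. Lemma 3 and (7) show that $A_2$ is Hurwitz at $(\mu,\omega)=(\mu_{\rho,p},0)$.

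By (5), the reduced slow equation on the diagonal $p_i\equiv p$ is
$$\dot p=\sigma^2\frac vL\Big(\frac\alpha2\Lambda_\rho(1-2p)-\beta(Lp-\theta)\Big).$$
Its zero is $p_\rho$, with negative derivative. At this zero, $F=\frac\alpha2(\zeta^2-v-\chi\Lambda_\rho\zeta)$.

The matrix $A_1$ commutes with permutations, so it has just one further eigenvalue, on differences of allele frequencies. Let $\nu$ be the tangent to the manifold of fast equilibria in the direction $(\frac12,-\frac12,0,\dots,0)$. It satisfies $\nu J=\nu$ and $\nu(\Delta)=1$. It is antisymmetric in loci 1 and 2, so it leaves the class distribution unchanged. The remaining eigenvalue is therefore $\nu(\Delta F)$, which is negative by Lemma 4.

Lemma 5 now gives $n^\rho$. It is exchangeable by local uniqueness. At $\rho=1$, the subspace supported on the pure classes is invariant and the implicit function theorem applies within it. So $n^1$ lies in that subspace, and (8) follows.

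For hybrid $z$, the quotient $n_z^\rho/\eta$ therefore extends smoothly to $\rho=1$. At $\sigma=0$ it is at least $N_*Q(\mu^\rho,\mu^\rho)(z)$, which is positive because both pure classes are occupied. Hence, for small $\sigma$, all the $n^\rho$ with $\rho<1$ are strictly positive. By (3), they are equilibria of (6) with the same Jacobians as for the modified system. At $\rho=1$ the two systems coincide on the pure classes. ∎

## 5. Building variation under random mating

In this section $\rho=0$. Define on $[0,1]^L$
$$\Phi(p)=\frac\alpha2\sum_ip_i(1-p_i)-\frac\beta2\Big(\sum_ip_i-\theta\Big)^2,\qquad\partial_i\Phi=\alpha\Big(\frac12-p_i\Big)-\beta(\bar z-\theta).$$
For related analyses at linkage equilibrium, see [3].

**Lemma 7.** *Let $\sigma$ be small. Along any solution with $|\omega(0)|\le1$, at all sufficiently late times, $\omega=O(\sigma)$, the law $\mu$ is within $O(\sigma^2)$ of the product of its marginals, and*
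$$\dot p_i=\sigma^2p_i(1-p_i)\big(\partial_i\Phi(p)+O(\sigma)\big). \tag{9}$$
*At a resident state with $|\omega|\le1$, a new allele at locus $i$ has exponent $\sigma^2(\pm\partial_i\Phi+O(\sigma))$, with sign $+$ for allele $1$. The constants do not depend on the solution.*

*Proof.* The bound on $\omega$ follows from (7). For $m_E=\mu(x_E)$,
$$\dot m_E=b\Big(2^{-|E|}\sum_{G\subset E}m_Gm_{E\setminus G}-m_E\Big)+O(\sigma^2).$$
Since $\dot p=O(\sigma^2)$, induction on $|E|$ gives $m_E=\prod_{j\in E}p_j+O(\sigma^2)$ at late times.

For $i\notin E$, let $m'_E$ be the same moment conditioned on either allele at locus $i$. Then
$$\dot m'_E=b\Big(2^{-|E|}\sum_{G\subset E}m'_Gm_{E\setminus G}-m'_E\Big)+O(\sigma^2),$$
and the same induction applies. Now (9) follows from (7) and the identity
$$\dot p_i=\sigma^2p_i(1-p_i)\big(\mu(F\mid x_i=1)-\mu(F\mid x_i=0)\big).$$

For a rare allele, the normalized left Perron vector is a stationary solution of the equations for $m'$. The exponent is the mean of $f$ under this vector, which gives the last assertion. ∎

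**Proposition 8.** *For small $\sigma$ there is a finite family of resident states with $\rho=0$, containing the monomorphic ones, such that every trait invasion with positive exponent leads to another member.*

*If $\alpha>0$, every member other than $n^0$ admits such an invasion, and there are no cycles. If $\alpha<0$, every member has at most one polymorphic locus.*

*Proof.* Consider first a face of the cube on which $\Phi$ is strictly concave and has an interior critical point $p^*$. Lemma 5 gives a resident state near $p^*$. Indeed, $A_2$ is triangular with negative diagonal, and $A_1$ is a positive diagonal matrix times the Hessian of $\Phi$.

Summing over the free loci of the face, put
$$\mathcal E=-\sum_i\big(p_i^*\log p_i+(1-p_i^*)\log(1-p_i)\big)\ge0 .$$
By (9), $\dot{\mathcal E}\le\sigma^2(-c|p-p^*|^2+C\sigma)$ at late times. So each interior solution with $|\omega(0)|\le1$ has $|p-p^*|=O(\sqrt\sigma)$ at arbitrarily late times. It thus enters the ball of Lemma 5 and converges to the resident state.

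At the vertices of the cube, all $\partial_i\Phi$ are nonzero, by the assumption on $\theta$. Along an edge, $\partial_i\Phi$ is affine. A successful invasion from a vertex therefore has two possible outcomes.

- If the sign is constant along the edge, (9) gives fixation. The old allele then has negative exponent, so it is resisted, with the Perron vector as weights.
- If the sign changes, $\Phi$ is strictly concave on the edge, and the preceding argument gives a stable polymorphism.

Now suppose $m\ge1$ loci are polymorphic, at a critical point with common frequency $p\in(0,1)$. A new allele $1$ has exponent $\sigma^2(\alpha p+O(\sigma))$. A new allele $0$ has exponent $\sigma^2(\alpha(1-p)+O(\sigma))$. If $\alpha<0$, neither invades.

If $\alpha>0$, both invade, and $\Phi$ is strictly concave. When allele $1$ is added, the critical point of the enlarged face has common frequency
$$p\,\frac{\alpha+\beta m}{\alpha+\beta(m+1)}\in(0,1).$$
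When allele $0$ is added, the same formula holds for $1-p$. So the invasion leads to the resident state of the enlarged face. For $m=L$ this state is $n^0$.

Finally, let $\alpha>0$ and consider a vertex of class $z$. Either $z\le\theta$ and $z<L$, in which case a new allele $1$ invades, or $z\ge\theta$ and $z>0$, in which case a new allele $0$ invades. Every transition increases $\Phi$, which excludes cycles. ∎

## 6. From random mating to complete isolation

Throughout this section $\alpha>0$. Small-step substitution theorems such as [6, 15] rely on mixing that is fast compared with selection on the mutant. Here gene flow vanishes as $\rho\to1$, so the last steps need a separate argument.

### 6.1 Selection on homogamy

Consider an exchangeable population with two alleles, $\rho+\varepsilon$ ("high") and $\rho$ ("low"). Let the row vectors $y$ and $y'$ be their class densities. Put
$$n=y+y',\qquad q_z=y_z/n_z,\qquad\eta_z=\eta-\varepsilon q_z,\qquad R(z,z';\phi)=Q(U_z,U_{z'})(\phi),$$
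with $q_z=0$ if $n_z=0$. Counting transmissions through both parents gives the exact equations
$$\dot y=y(A+\varepsilon B),\qquad\dot y'=y'A, \tag{10}$$
where, with $f$, $\mu$ and $T$ evaluated at the current state,
$$A\phi(z)=(f_z-\sigma^2\kappa\rho-b)\phi(z)+\frac b2(2-\eta-\eta_z)H\phi(z)+\frac b2\sum_{z'}\mu(z')(\eta+\eta_{z'})R(z,z';\phi),$$
$$B=\frac b2(H-T)-\sigma^2\kappa .$$
Both matrices in (10) have nonnegative off-diagonal entries.

At $n^\rho$, these operators become $A^\rho=\tilde f^\rho+b(P-I)$ and $B^\rho$, and $\mu^\rho A^\rho=0$. For $\rho<1$, the classes of the carriers of a rare allele $\rho\pm\varepsilon$ form a branching process with mean generator $A^\rho\pm\varepsilon B^\rho$.

**Lemma 9.** *For small $\sigma$ there is $V=V^\rho=1+O(\sigma^2)$, smooth in $\rho\in[0,1]$, with $A^\rho V=0$. Uniformly on $[0,1]$,*
$$g(\rho):=\frac{\mu^\rho(B^\rho V)}{\mu^\rho(V)}=\sigma^2\big(\gamma(\rho)-\kappa+O(\sigma)\big).$$

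*Proof.* Seek $V=1+\sigma^2W$ with $W(L)=0$. Row $L$ of $A^\rho V=0$ follows from the other rows, since $\mu^\rho A^\rho=0$. Divide the hybrid rows by $\sigma^2$ and row $0$ by $\sigma^2\eta$. Since $\tilde f_0^1=0$ and $H\phi(0)=\phi(0)$, we obtain a square linear system for $W$ that is smooth up to $\rho=1$ and $\sigma=0$.

At $\sigma=0$, its homogeneous version is
$$(P-I)W=0\ \text{ on hybrid classes},\qquad(T-I)W(0)=0,\qquad W(L)=0 .$$
For $\rho<1$, irreducibility of $P$ forces $W=0$. For $\rho=1$, the first equation makes $W$ affine and the second makes it constant, so again $W=0$. By compactness, the system is uniformly invertible for small $\sigma$.

At $\sigma=0$ we have $b(I-P)W=F$. By (4), $P$ preserves quadratics and multiplies their leading coefficient by $\rho(1-\frac1{2L})+\frac\eta4$. Also $P\zeta=(1-\eta/2)\zeta$. Hence, for $\rho<1$ and by continuity for $\rho=1$,
$$W=\frac{2\alpha}{b(3\eta+2\rho/L)}\,\zeta^2+\text{an affine function}.$$
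The functional $\mu(H-T)$ vanishes on affine functions. By (4) it equals $\frac v2(1-\frac1L)$ on $\zeta^2$. Inserting (5) gives $\frac b2\mu((H-T)W)=\gamma(\rho)$. ∎

### 6.2 Substitution at every step

**Proposition 10.** *Let $\kappa<\kappa_c$ and fix a small $\sigma$. There is $c>0$ such that, for all large $M$ and all $\rho\in\{0,\varepsilon,\dots,1-\varepsilon\}$, the allele $\rho+\varepsilon$ has exponent at least $c\varepsilon$ at $n^\rho$, and its invasion leads to $n^{\rho+\varepsilon}$.*

*Proof.* By Lemma 9, $\min g>0$. We shall also use
$$\kappa<\kappa_c\le\tfrac16\alpha(L-1)\min(p_1,1-p_1), \tag{11}$$
where $p_1$ is the value of $p_\rho$ at $\rho=1$. Except in expansions in $\sigma$, constants may depend on $\sigma$. They never depend on $\rho$ or $\varepsilon$.

Consider first an exchangeable solution containing both alleles, whose total $n$ starts within $\varepsilon$ of $n^\rho$. The vector $n$ obeys the one-allele equation up to an error $O(\varepsilon)$. By Proposition 6 and compactness of $[0,1]$,
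$$|n-n^\rho|\le C\varepsilon,\qquad A=A^\rho+O(\varepsilon),\qquad B=B^\rho+O(\varepsilon)$$
at all later times. Steps 1 and 2 show that $y'\to0$. Uniform local stability then gives $y\to n^{\rho+\varepsilon}$.

**Step 1: the case $\varepsilon\le\delta_0\eta$, for a small constant $\delta_0\le1/2$.**

The operator $\mathcal G\phi=V^{-1}A^\rho(V\phi)$ is a Markov generator with invariant law $\nu^*\propto\mu^\rho V$. Since $T(z,0)\ge2^{-L}\mu^\rho(0)$, it jumps to class $0$ from every other class at rate at least $c\eta$. It therefore contracts total variation at rate $c\eta$.

The probability vectors $\nu\propto yV$ and $\nu'\propto y'V$ both solve $\dot\nu=\nu\mathcal G+O(\varepsilon)$. Hence both are eventually within $O(\varepsilon/\eta)$ of $\nu^*$. As $AV=O(\varepsilon)$,
$$\frac d{dt}\log\frac{\langle y,V\rangle}{\langle y',V\rangle}=(\nu-\nu')\Big(\frac{AV}V\Big)+\varepsilon\,\nu\Big(\frac{BV}V\Big)=\varepsilon\big(g(\rho)+O(\varepsilon/\eta)\big).$$
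For small $\delta_0$ this is at least $c\varepsilon$, so $y'\to0$.

The same estimate applies to the left Perron vector of $A^\rho\pm\varepsilon B^\rho$. It gives the invasion exponents
$$\lambda_\pm(\rho)=\pm\varepsilon\big(g(\rho)+O(\varepsilon/\eta)\big). \tag{12}$$
Thus $\lambda_+(\rho)\ge c\varepsilon$ and $\lambda_-(\rho+\varepsilon)<0$. The second inequality shows that $n^{\rho+\varepsilon}$ resists the low allele.

**Step 2: the case $\varepsilon\le\eta<\varepsilon/\delta_0$.**

Now $n=n^1+O(\varepsilon)$, and both matrices in (10) are $A^1+O(\varepsilon)$. The pure rows of $A^1$ vanish, and its hybrid rows have negative sums by (8).

Let $Y_h$ and $Y_p$ be the hybrid and pure masses of $y$. Then $\dot Y_h\le-cY_h+C\varepsilon Y_p$ and $\dot Y_p\ge-C\varepsilon Y_p$. The same holds for $y'$. So eventually
$$\sum_{0<z<L}y_z\le C\varepsilon(y_0+y_L),\qquad\sum_{0<z<L}y'_z\le C\varepsilon(y'_0+y'_L). \tag{13}$$
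We construct a Lyapunov function on the states satisfying (13) and $n=n^1+O(\varepsilon)$.

Let $\{i,j\}=\{0,L\}$. Define $\phi_i\ge0$ by $A^1\phi_i=0$, $\phi_i(i)=1$ and $\phi_i(j)=0$. Put $r_i=R(0,L;\phi_i)$. This is the expected contribution to species $i$ of one offspring of a cross between the two species.

At $\sigma=0$ we have $\phi_L=z/L$ and $\phi_0=1-z/L$. By (8), the coefficient $\phi^{(2)}_i$ of $\sigma^2$ vanishes on pure classes and solves
$$b(H-I)\phi_i^{(2)}=\tfrac\alpha2\,h\,\phi_i|_{\sigma=0}.$$
Its even part under $z\mapsto L-z$ is thus $-\alpha Lh/(2b)$. The law $R(0,L;\cdot)$ is binomial$(L,\frac12)$, under which $h$ has mean $L(L-1)/4$. Therefore
$$r_i=\frac12-\frac{\sigma^2\alpha L^2(L-1)}{8b}+O(\sigma^3).$$
Since $L^2/8>1/6$, (11) shows that for small $\sigma$
$$k_i:=\frac1{r_i}\Big(1-\frac{2\sigma^2\kappa}{b\,\mu^1(j)}\Big)>2. \tag{14}$$

Define
$$\tilde q_i=\frac{\langle y,\phi_i\rangle}{\langle n,\phi_i\rangle},\qquad w_i=q_i(1-q_i),\qquad\Upsilon=(q_0+q_L)(2-q_0-q_L).$$
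Note that $|q_0-q_L|\le\Upsilon$. By (13), $\tilde q_i-q_i=O(\varepsilon\Upsilon)$. Every entry of $y-\tilde q_in$ is also $O(\varepsilon\Upsilon)$, except entry $j$, which is $n_j(q_j-q_i)+O(\varepsilon\Upsilon)$.

Equation (10) gives
$$\langle n,\phi_i\rangle\frac{d\tilde q_i}{dt}=\langle y-\tilde q_in,A\phi_i\rangle+\varepsilon(1-\tilde q_i)\langle y,B\phi_i\rangle .$$
Here $A\phi_i=O(\varepsilon)$, and
$$A\phi_i(j)=\tfrac b2\mu^1(i)(\eta+\eta_i)r_i+O(\varepsilon^2),$$
$$B^1\phi_i(i)=\tfrac b2\mu^1(j)(1-r_i)-\sigma^2\kappa,\qquad B^1\phi_i(j)=-\tfrac b2\mu^1(i)r_i .$$
Put $C_0=bn_0^1n_L^1/(2|n^1|)$. Substituting, and using $\eta=\eta_j+\varepsilon q_j$, we obtain
$$\frac{n_i^1}{r_i}\frac{d\tilde q_i}{dt}=C_0\Big[(\eta_0+\eta_L)(q_j-q_i)-\varepsilon(w_0+w_L)+\varepsilon k_iw_i\Big]+O(\varepsilon^2\Upsilon). \tag{15}$$

On summing over $i$, the gene-flow terms cancel. The main term left is $\varepsilon C_0\sum_i(k_i-2)w_i$, which is nonnegative by (14). It is at least $c\varepsilon\Upsilon$ outside any fixed neighbourhoods of the corners $(q_0,q_L)=(0,1)$ and $(1,0)$.

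In small neighbourhoods of these corners, $\eta_0+\eta_L\ge\varepsilon/2$. There (15) shows that $(\tilde q_0-\tilde q_L)^2$ decreases at rate at least $c\varepsilon$. Everywhere, its derivative is $O(\varepsilon\Upsilon)$. So, for a small constant $\delta_1>0$ and all small $\varepsilon$,
$$\mathcal W=\sum_i\frac{n_i^1}{r_i}\tilde q_i-\delta_1(\tilde q_0-\tilde q_L)^2\qquad\text{satisfies}\qquad\dot{\mathcal W}\ge c\varepsilon\Upsilon. \tag{16}$$

As $\mathcal W$ is bounded and $\Upsilon$ is uniformly continuous in time, $\Upsilon\to0$. Hence $(q_0,q_L)$ tends to $(0,0)$ or $(1,1)$. The first limit is impossible, since $\mathcal W$ would be positive and increasing with limit $0$. By (13), $y'\to0$.

The left Perron vector $y^*$ of a mutant mean generator also satisfies (13), by the same differential inequalities. Apply (16) at $(y,y')=(\epsilon'y^*,n^\rho)$ and let $\epsilon'\to0$. To first order $d\tilde q_i/dt=\lambda_+(\rho)\tilde q_i$, so $\lambda_+(\rho)\ge c\varepsilon$. If $\rho+\varepsilon<1$, the same argument at $(n^{\rho+\varepsilon},\epsilon'y^*)$ gives $\lambda_-(\rho+\varepsilon)<0$, and hence resistance.

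**Step 3: $n^1$ resists $\{0,1\}^L\times\{1-\varepsilon,1\}$.**

The hybrid classes are empty at $n^1$, so we cannot linearize. We make no exchangeability assumption in this step. Give each carrier of $1-\varepsilon$ the weight
$$\psi(z)=1-\frac{\sigma^2\alpha L}{3b}h(z).$$
We bound each carrier's contribution to the drift of the total weight. Here $o(1)$ refers to $n\to n^1$ with $\varepsilon$ fixed.

Two parents in class $z$ differ in at most $2\min(z,L-z)\le4h(z)/L$ loci. Their offspring therefore has mean $h$ at least $(1-1/L)h(z)$. By (8), a hybrid carrier contributes at most
$$-\tfrac12\sigma^2\alpha h(z)+\tfrac13\sigma^2\alpha h(z)+O(\sigma^3)+O(\varepsilon)+o(1)<0 .$$

A carrier in pure class $i$ saves the cost $\sigma^2\kappa\varepsilon$. It transmits its allele through a cross with the other species at rate $\frac b2\varepsilon\mu^1(j)+o(1)$. Its contribution is
$$\varepsilon\sigma^2\Big(\kappa-\mu^1(j)\frac{\alpha L^2(L-1)}{24}\Big)+o(1).$$
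This is negative by (11), since $L^2\ge4$.

The remaining outsiders are hybrids carrying $\rho=1$. Since $\tilde f^1<0$ on hybrid classes, their density $Y$ satisfies $\dot Y\le-cY+C|y'|$. Giving them a sufficiently small positive weight proves resistance.

**Step 4: invading orbits are exchangeable.**

Near $n^\rho$, with $\rho<1$, the full two-allele vector field is smooth and commutes with permutations of the trait loci. Its Jacobian is block triangular, and the resident block is Hurwitz.

The mutant block is $b(P'-I)+O(\sigma^2)$, where
$$P'=(\rho+\tfrac\varepsilon2)H+(\eta-\tfrac\varepsilon2)T .$$
By Lemma 3 and compactness, this block is Hurwitz on $\ker\Pi$ for small $\sigma$, uniformly in $\rho$ and $\varepsilon$.

The exchangeable subspace is invariant. So, in a small neighbourhood of $n^\rho$, the component of a solution in $\ker\Pi$ contracts exponentially in a suitable norm. If a solution stays in this neighbourhood for all $t\le0$, that component must vanish. Steps 1 and 2 then show that it converges to $n^{\rho+\varepsilon}$, provided it contains carriers. ∎

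### 6.3 The substitution rate

**Lemma 11.** *Under the assumptions of Proposition 10, the limiting chain jumps from $n^\rho$ to $n^{\rho+\varepsilon}$ at rate at least $c\varepsilon$. Uniformly on compact subsets of $[0,1)$, this rate is $\varepsilon(\Gamma_\sigma(\rho)+o(1))$, where*
$$\Gamma_\sigma(\rho)=\frac{|n^\rho|\,g(\rho)}{2(L+1)}\cdot\frac{\mu^\rho(V)\,\mu^\rho(PV)}{\mu^\rho(V\cdot PV)} .$$

*Proof.* A carrier in class $z$ produces carriers at rate $b$, with offspring kernel $P'$. It dies at rate $d_z=b-\tilde f^\rho_z+\sigma^2\kappa\varepsilon$. The survival probabilities therefore satisfy
$$d_z\pi_z=b(1-\pi_z)P'\pi(z).$$
Pairing with the left Perron vector $y^*$ gives
$$\lambda_+\langle y^*,\pi\rangle=b\langle y^*,\pi\cdot P'\pi\rangle. \tag{17}$$
A new mutant has class law $\mu^\rho P$. So the jump rate is $b|n^\rho|\,\mu^\rho(P\pi)/(2(L+1))$.

Let $\varepsilon\to0$ with $\rho$ in a compact subset of $[0,1)$. By (17), $\pi\to0$. The equation for $\pi$ then shows that its direction approaches that of $V$. By (12) and (17),
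$$\pi\sim\frac{\varepsilon g(\rho)\,\mu^\rho(V)}{b\,\mu^\rho(V\cdot PV)}\,V,$$
which gives the asymptotic rate.

For $\rho$ near $1$, (17) gives $\max\pi\ge\lambda_+/b\ge c\varepsilon$. Moreover $d_z>b$ on hybrid classes, so the maximum is attained at a pure class. Both pure classes have $\mu^\rho P$-mass bounded below. This proves the uniform lower bound. ∎

By Lemma 9, $\Gamma_\sigma$ is smooth and positive on $[0,1]$ and has the expansion stated in the theorem.

## 7. Proof of the theorem

By Section 2, it suffices to study the limiting chain, in time units $1/(Ku_K)$.

**The case $\alpha<0$.** By Proposition 8, at most one trait locus is polymorphic. Mating then leaves the genotype distribution unchanged, so $f_z=0$ on the resident support. A carrier of the allele $\varepsilon$ has birth rate $b$ and death rate $b+\sigma^2\kappa\varepsilon$. Its line dies out almost surely, and (b) follows.

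**Reaching $n^0$ when $\alpha>0$.** By Proposition 8, trait mutations bring the chain to $n^0$ in an almost surely finite time whose law does not depend on $M$. Kill the chain if a homogamy mutation succeeds before then.

At each of the finitely many intermediate states, the branching process of the allele $\varepsilon$ converges, as $M\to\infty$, to that of a neutral allele. The neutral process is critical, because the resident state is a positive left null vector of its mean generator. Survival probability is upper semicontinuous in the rates, being the infimum of the probabilities of survival to finite times. So the killing probability tends to $0$.

**The case $\alpha>0$, $\kappa>\kappa_c$.** For small $\sigma$, Lemma 9 gives $g(0)<0$. Formula (12) was derived without using the sign of $g$, so $\lambda_+(0)<0$ for large $M$. Thus $n^0$ is absorbing, and (b) follows.

**The case $\alpha>0$, $\kappa<\kappa_c$.** By Proposition 10, the chain visits $n^0,n^\varepsilon,\dots,n^1$ in order, and every downward mutation is resisted. By Step 3, $n^1$ also resists all trait mutations. So $n^1$ is absorbing, and its support is exactly the speciated one.

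The $M$ holding times are independent exponential variables. By Lemma 11, their means are at most $CM$, and equal $M(1+o(1))/\Gamma_\sigma(\rho)$ uniformly for $\rho\le1-\delta$. The steps with $\rho>1-\delta$ contribute at most $C\delta M^2$ to the total mean. The total variance is $O(M^3)$.

By Kolmogorov's inequality, the time to reach level $\rho$, divided by $M^2$, converges in probability to
$$\int_0^\rho\frac{d\rho'}{\Gamma_\sigma(\rho')},$$
uniformly in $\rho\in[0,1]$.

During a transition, the population mean $\bar\rho$ is within $\varepsilon$ of the value in the chain. This gives the limits of $\tau$ and $\bar\rho$. At a fixed rescaled time $t>t_\sigma$, with high probability the chain is at $n^1$ and no mutation is being resolved. The population is then speciated, with the densities given by Proposition 6. This proves (a). ∎
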